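\documentclass[11pt]{article}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\Tan}{\operatorname{Tan}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{Chern bounds for polarized Calabi--Yau threefolds \\ by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kanazawa's volume inequality $e\ge40d\left[(1-\frac{c}{10d})^{3/2}-1\right]$ for a smooth projective threefold $X$ with $K_X=0$ and a very ample divisor $H$, where $d=\int_XH^3$, $c=\int_Xc_2(X)H$ and $e=\int_Xc_3(X)$.
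A double count on the triple points of a union of surfaces replaces both Langer's section estimate and the algebraic Morse inequality.
It yields the stronger bound $e+4c\ge0$, whose coefficient is optimal.
We also shorten the proofs of Kanazawa's bounds for the Hodge numbers and the dual degree, and we lower the degree bound for Calabi--Yau threefolds in $\PP^6$ from $34$ to $33$.
\end{abstract}

\tableofcontents


\section{Introduction}

We bound the Euler characteristic of a polarized Calabi--Yau threefold from below by comparing the sections of a vector bundle with those of its restriction to a surface.

The ground field is $\CC$.
Let $X$ be a smooth projective threefold with $K_X=0$; it is called Calabi--Yau if also $H^1(X,\cO_X)=0$.
Fix a very ample divisor $H$ and put
\[
 d=\int_XH^3,\qquad c=\int_Xc_2(X)H,\qquad e=\int_Xc_3(X).
\]

\noindent
{\bf The volume inequality.}
Sun \cite[Corollary~6.3]{Sun} showed that $e+10c\ge0$.
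Kanazawa \cite[Theorem~5.3]{Kan} sharpened this to $e+6c\ge0$, determined when equality holds, and proved the nonlinear bound
\begin{equation}\label{eq:intro-volume}
 e\ge40d\Big[\Big(1-\frac{c}{10d}\Big)^{3/2}-1\Big].
\end{equation}
The proof in \cite{Kan}, the only one known to us, studies the volumes of a one-parameter family of divisor classes on the projectivization of the first jet bundle $J=J^1(H)$.
An upper bound for these volumes comes from the semistability of every $\Sym^mJ$ and from Langer's estimate \cite[Theorem~3.3]{Langer}, whose error term must be controlled as the rank grows.
A lower bound comes from the algebraic Morse inequality.
The parameter is then optimized.

\vspace{1mm}

\noindent
{\bf Double counting.}
We prove that theorem in full, as a consequence of the linear inequality (Theorem~\ref{thm:main})
\begin{equation}\label{eq:intro-linear}
 e+4c\ge0,
\end{equation}
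which appears to be new.
The idea is as follows.
A section of a vector bundle $F$ is determined by its values at the triple points of sufficiently many general surfaces $S_i\subset X$.
Each triple point lies on three of the surfaces, and therefore
\[
 3h^0(X,F)\le\sum_ih^0(S_i,F|_{S_i}).
\]
For $F=\Sym^mJ$, the leading term in $m$ of this inequality is \eqref{eq:intro-linear}.
No estimate for semistable sheaves, Morse inequality or optimization is needed.
Apart from textbook material, the proof of \eqref{eq:intro-linear} uses only the classical fact that $T_X$ is nef on one complete intersection curve.

The use of $\Sym^mJ$ is taken from \cite{Kan}, and deriving Chern class inequalities from sections of symmetric powers goes back to Bogomolov \cite{Bog}.
Interpolation at the triple points imitates the Chung--Yao lattices of polynomial interpolation \cite{CY}.
The count is a linear-algebra version of Shearer's inequality \cite{CGFS}, and its outcome is in the spirit of Green's hyperplane restriction theorem \cite{Green}.
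We prove directly what we need.

\vspace{1mm}

\noindent
{\bf Hodge and degree bounds.}
The proof of the volume inequality ends in Section~\ref{sec:main}.
In Section~\ref{sec:Hodge} we also recover the bounds
\[
 -4d-80\le h^{1,1}(X)-h^{2,1}(X)\le\frac{173}{66}d,\qquad \deg X^\vee\ge78
\]
of \cite[Theorems~5.10 and~5.16]{Kan} for a Calabi--Yau threefold, where $X^\vee$ is the dual variety.
In \cite{Kan}, the last two inequalities depend on the classification of secant-defective threefolds and on results of Hernandez Gomez--Russo \cite{HGR} on tangent varieties of minimal degree.
We replace both by Clifford's theorem on a single curve.
For $X\subset\PP^6$, inequality \eqref{eq:intro-linear} gives $d\le33$; the earlier bounds were $41$ \cite[Corollary~2.2]{KK} and $34$ \cite[Theorem~5.15]{Kan}.


\section{The first jet bundle}\label{sec:jet}

This section sets up the notation, which follows \cite{Kan}, and states the classical results used in the proof of the main theorem.

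\subsection{Notation and intersection numbers}

The first jet bundle $J=J^1(H)$ is an extension of $\cO_X(H)$ by $\Omega^1_X(H)$.
Equivalently, there is an exact sequence
\begin{equation}\label{eq:jet}
 0\longrightarrow\cO_X\longrightarrow J^*(H)\longrightarrow T_X\longrightarrow0.
\end{equation}
Let $p:\cT=\PP(J^*)\to X$ be the bundle of lines in $J^*$.
It is a smooth sixfold, and $p_*\cO_\cT(m)=\Sym^mJ$ for $m\ge0$.
Put $\xi=c_1(\cO_\cT(1))$ and $\eta=p^*H$.
Very ampleness of $H$ makes $J$ globally generated, so both classes are nef.
We omit the integral sign for intersection numbers on $\cT$.

The class $\zeta=\xi-\eta$ is the tautological class of $\PP(J^*(H))$.
By \eqref{eq:jet}, $p_*\zeta^{3+i}$ is therefore the degree-$i$ part of $c(T_X)^{-1}=1-c_2(X)-c_3(X)$.
Thus $\zeta^3\eta^3=d$, $\zeta^4\eta^2=0$, $\zeta^5\eta=-c$ and $\zeta^6=-e$.
Expanding $\xi=\zeta+\eta$ gives
\begin{equation}\label{eq:numbers}
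 \xi^4\eta^2=4d,\qquad \xi^5\eta=10d-c,\qquad \xi^6=20d-6c-e.
\end{equation}
In particular, $c\le10d$, and
\begin{equation}\label{eq:reformulation}
 e+4c=2\xi^5\eta-\xi^6.
\end{equation}

\subsection{Classical results}

\begin{enumerate}[label=\textup{(\Alph*)},itemsep=3pt,topsep=3pt]
\item\label{it:RR}
\emph{Asymptotic Riemann--Roch} \cite[Corollary~1.4.41]{Laz}.
If $D$ is a nef divisor on a projective variety of dimension $r$, then $h^0(mD)=D^rm^r/r!+O(m^{r-1})$.

\item\label{it:nef}
\emph{Generic nefness} \cite{Miy}.
There are an integer $a\ge1$ and a smooth curve $C$, cut out by two members of $|aH|$, such that $T_X|_C$ is nef.

Indeed, Miyaoka's theorem says that the cotangent bundle of a non-uniruled projective manifold is nef on a general complete intersection curve of sufficiently large degree.
Since $K_X=0$, the threefold $X$ is not uniruled and $T_X\cong\bigwedge^2\Omega_X^1$.

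\item\label{it:Yau}
\emph{The second Chern class} \cite{Yau}, \cite[Chapter~IV, \S4]{Kob}.
We have $c\ge0$, and if $c=0$, then $X$ has a finite \'etale cover by an abelian threefold.

Indeed, $c$ is a positive multiple of the squared $L^2$-norm of the curvature of the Ricci-flat metric in the class $H$, and Bieberbach's theorem applies when this metric is flat.
\end{enumerate}

Fact~\ref{it:Yau} is not needed for $e+4c\ge0$.
It serves to compare this bound with \eqref{eq:intro-volume} and, as in \cite{Kan}, to describe the case $c=0$.


\section{The volume inequality by double counting}\label{sec:main}

The following statement contains \cite[Theorem~5.3]{Kan}.
We do not assume $H^1(X,\cO_X)=0$.

\begin{theorem}\label{thm:main}
For every very ample divisor $H$ on a smooth projective threefold $X$ with $K_X=0$, we have
\begin{equation}\label{eq:main}
 e\ \ge\ -4c\ \ge\ 40d\Big[\Big(1-\frac{c}{10d}\Big)^{3/2}-1\Big].
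\end{equation}
Furthermore $e+6c\ge0$, and the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},itemsep=1pt,topsep=3pt]
 \item $e+6c=0$;
 \item $c=0$;
 \item $X$ has a finite \'etale cover by an abelian threefold.
\end{enumerate}
Both inequalities in \eqref{eq:main} are equalities in case \textup{(iii)} and for a quintic in $\PP^4$.
\end{theorem}

The main step is an elementary lemma, valid on any threefold.

\begin{lemma}\label{lem:count}
Let $X$ be a smooth projective threefold, $A$ a very ample divisor, $F$ a vector bundle and $n\ge0$ an integer.
Suppose that the restriction of $F(-(n+1)A)$ to some smooth curve cut out by two members of $|A|$ has no nonzero section.
Then, for every $S\in|A|$,
\[
 3h^0(X,F)\le(n+3)\,h^0(S,F|_S).
\]
\end{lemma}

\begin{proof}
Call a smooth curve cut out by two members of $|A|$ \emph{good} if it has the property in the hypothesis.
By semicontinuity, this is a nonempty open condition on $|A|\times|A|$.
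By definition,
\begin{itemize}[topsep=3pt]
\item[$(*)$] a section of $F$ over a good curve is zero as soon as it vanishes on a divisor cut out by $n+1$ members of $|A|$.
\end{itemize}
Choose general $S_1,\dots,S_{n+3}\in|A|$.
Their union has simple normal crossings, the curves $S_i\cap S_j$ are good, and $h^0(S_i,F|_{S_i})\le h^0(S,F|_S)$ by semicontinuity.
Let $Z$ be the finite set of points lying on three of the $S_i$.

We claim that a section $\sigma\in H^0(X,F)$ vanishing on $Z$ is zero.
For general $D,D'\in|A|$, the curves $S_i\cap D$ and $D\cap D'$ are good, and $D+D'+\sum_iS_i$ still has simple normal crossings.
We apply $(*)$ three times.
On $S_i\cap S_j$, the section vanishes at the points cut out by the other $n+1$ surfaces, so it vanishes on the whole curve.
On $S_i\cap D$, it therefore vanishes at the points cut out by the $S_j$ with $j\ne i$, and so on the whole curve.
On $D\cap D'$, it then vanishes at the points cut out by the $S_i$, and again on the whole curve.
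The curves $D\cap D'$ sweep out a dense subset of $X$, which proves the claim.

It follows that $H^0(X,F)^*$ is spanned by the functionals $\sigma\mapsto\lambda(\sigma(z))$, where $z\in Z$ and $\lambda$ is a linear form on the fibre of $F$ at $z$.
Choose a set $B$ of pairs $(z,\lambda)$ whose functionals form a basis, and let $B_i\subset B$ consist of the pairs with $z\in S_i$.
The functionals from $B_i$ are linearly independent and factor through $H^0(S_i,F|_{S_i})$, so $|B_i|\le h^0(S_i,F|_{S_i})$.
Every element of $B$ lies in exactly three of the $B_i$.
Hence
\[
 3h^0(X,F)=\sum_{i=1}^{n+3}|B_i|\le(n+3)\,h^0(S,F|_S).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $a$ and $C$ as in \ref{it:nef}, put $A=aH$, and fix a smooth surface $S\in|A|$.
For $n\ge1$, let $m=an$ and $F=\Sym^mJ$.
Extensions and symmetric powers of nef bundles are nef \cite[Theorem~6.2.12]{Laz}, so $\Sym^m(J^*(H))|_C$ is nef by \eqref{eq:jet}.
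It thus has no nonzero map to a line bundle of negative degree, and
\[
 H^0\bigl(C,F(-(n+1)A)|_C\bigr)
 =\operatorname{Hom}\bigl(\Sym^m(J^*(H))|_C,\ \cO_C(-A)\bigr)=0.
\]
Lemma~\ref{lem:count} now gives
\[
 3h^0(X,\Sym^mJ)\le\Big(\frac ma+3\Big)h^0(S,\Sym^mJ|_S).
\]
We apply \ref{it:RR} to the nef class $\xi$, both on $\cT$ and on the fixed fivefold $p^{-1}(S)$, whose class is $a\eta$.
The result is
\[
 3\,\xi^6\,\frac{m^6}{6!}\le\frac ma\cdot a\,\xi^5\eta\,\frac{m^5}{5!}+O(m^5).
\]
Letting $n\to\infty$, we obtain $\xi^6\le2\xi^5\eta$.
By \eqref{eq:reformulation}, this is $e+4c\ge0$.

Since $0\le c\le10d$, the number $x=1-c/(10d)$ lies in $[0,1]$.
Therefore
\[
 -4c=40d(x-1)\ge40d(x^{3/2}-1),
\]
which completes the proof of \eqref{eq:main}.

Next, $e+6c\ge2c\ge0$, and so (i) implies (ii).
By \ref{it:Yau}, (ii) implies (iii).
In case (iii), $T_X$ becomes trivial on a finite cover, so $c=e=0$; then (i) holds and all three terms of \eqref{eq:main} vanish.
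For a quintic, $(d,c,e)=(5,50,-200)$ and all three terms equal $-200$.
\end{proof}

\begin{remark}
The quintic shows that the coefficient $4$ in $e+4c\ge0$ cannot be lowered.
The second inequality in \eqref{eq:main} is strict whenever $0<c<10d$.
Lemma~\ref{lem:count} is also sharp: it is an equality for $F=\cO_{\PP^3}(n)$ and $A$ a plane.
\end{remark}


\section{Hodge and degree bounds}\label{sec:Hodge}

From now on $X$ is Calabi--Yau and is embedded in $\PP^N$ by the complete linear system $|H|$.
Put $k=N+1$ and $\Delta=h^{1,1}(X)-h^{2,1}(X)=e/2$.
Riemann--Roch and Kodaira vanishing give $k=d/6+c/12$, that is,
\begin{equation}\label{eq:RR}
 c=12k-2d.
\end{equation}

\begin{theorem}\label{thm:Hodge}
With this notation, the following hold.
\begin{enumerate}[label=\textup{(\arabic*)},itemsep=1pt,topsep=3pt]
 \item $-4d-80\le\Delta\le173d/66$.
 The lower bound is attained exactly by the quintics in $\PP^4$.
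 If the upper bound is attained, then $N=23$, $d=66$, $h^{1,1}(X)=173$ and $h^{2,1}(X)=0$.
 \item The dual variety $X^\vee$ is a hypersurface of degree at least $78$.
 \item If $N=6$, then $d\le33$.
\end{enumerate}
\end{theorem}

Part (3) covers every nondegenerate Calabi--Yau threefold in $\PP^6$, because these are linearly normal \cite[Proposition~2.1]{KK}.
We need two lemmas.
The first is the Chern inequality of \cite[Theorem~3.3]{Kan}, for which we give a different proof.

\begin{lemma}\label{lem:Clifford}
If $N\ge6$, then $\xi^6\ge2N-8$.
Equivalently, $\Delta\le16d-37k+5$.
\end{lemma}

\begin{proof}
The sixfold $\cT\subset X\times\PP^N$ is the family of embedded tangent spaces of $X$.
The second projection $q$ pulls the hyperplane class back to $\xi$, and its image is the tangent variety $\Tan(X)$.
We recall why $\dim\Tan(X)=6$.
If the dimension were smaller, a general projection $X\to\PP^5$ would be unramified, hence an embedding by the Fulton--Hansen theorem.
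This contradicts Zak's theorem that smooth threefolds in $\PP^5$ are linearly normal (see \cite[Section~3.4]{Laz} for both results).

Let $\Lambda\cong\PP^{N-5}$ be a general linear subspace.
By Bertini's theorems, $\Gamma=q^{-1}(\Lambda)$ is a smooth irreducible curve.
Its image spans $\Lambda$, being a general curve section of the irreducible nondegenerate variety $\Tan(X)$.
Thus $L=\xi|_\Gamma$ has degree $\xi^6>0$ and $h^0(\Gamma,L)\ge N-4$.

Since $K_\cT=-4\xi+p^*(K_X+\det J)=-4\xi+4\eta$, adjunction gives $K_\Gamma=(\xi+4\eta)|_\Gamma$.
This is the restriction of a very ample divisor on $X\times\PP^N$, so $\Gamma$ is not hyperelliptic.
The divisor $K_\Gamma-L=4\eta|_\Gamma$ is effective, of degree $4\xi^5\eta\ge2\xi^6>0$.
Hence $L$ is special and is neither trivial nor canonical.
Clifford's inequality \cite[Theorem~IV.5.4]{Har} is then strict:
\[
 \xi^6>2\bigl(h^0(\Gamma,L)-1\bigr)\ge2N-10.
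\]
By \eqref{eq:numbers} and \eqref{eq:RR}, $\xi^6=32d-72k-2\Delta$ is even, and both assertions follow.
\end{proof}

The second lemma combines \cite[Proposition~2.1]{KW} with \cite[Theorem~4.1 and Proposition~5.9]{Kan}.
We follow the arguments given there, except that we avoid the classification of dual-defective threefolds.

\begin{lemma}\label{lem:section}
We have $c\le2d+40$ and $h^{1,1}(X)\le10k-d-1$, and $X^\vee$ is a hypersurface.
\end{lemma}

\begin{proof}
A smooth $S\in|H|$ has very ample canonical divisor $H|_S$, with $K_S^2=d$, $p_g(S)=N$, $b_1(S)=0$ and $c_2(S)=d+c$.
By \eqref{eq:RR}, Castelnuovo's inequality $K_S^2\ge3p_g(S)-7$ reads $c\le2d+40$, and
\[
 h^{1,1}(S)=d+c-2-2N=10k-d.
\]
As a Hodge structure, $H^2(S,\mathbb R)=H^2(X,\mathbb R)\oplus V$, where $V$ is spanned by the vanishing cycles of a general pencil in $|H|$ \cite[Chapters~2--3]{Vois}.
Since $h^{2,0}(X)=0<p_g(S)$, we have $V\ne0$.
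So a general pencil has a singular member, which means that $X^\vee$ is a hypersurface.
A vanishing cycle has square $-2$, whereas the intersection form is positive definite on the real part of $V^{2,0}\oplus V^{0,2}$.
Hence $V^{1,1}\ne0$ and $h^{1,1}(X)\le h^{1,1}(S)-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Hodge}]
Theorem~\ref{thm:main} and Lemma~\ref{lem:section} give
\[
 \Delta\ge-2c\ge-4d-80,
\]
with equality throughout for a quintic.
Conversely, equality forces $\xi^6=2\xi^5\eta$ and $c=2d+40$.
As in \cite[Theorem~5.2]{Kan}, we apply the Khovanskii--Teissier inequality $(\xi^5\eta)^2\ge(\xi^6)(\xi^4\eta^2)$ \cite[Section~1.6]{Laz}.
Here it reads $(10d-c)(2d-c)\ge0$.
Since $2d<c\le10d$, we get $c=10d$, so $d=k=5$ and $X$ is a quintic.

For the remaining assertions, note that $d\ge3N-7\ge5$ by Castelnuovo's inequality.
As $X^\vee$ is a hypersurface, its degree is $\int_Xc_3(J)$ \cite[Chapter~2]{GKZ}.
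By \eqref{eq:jet} and \eqref{eq:RR}, this gives
\[
 \deg X^\vee=4d+2c-e=24k-2\Delta.
\]

Suppose first that $N\le6$, and regard $X$ as a subvariety of $\PP^6$.
Its normal bundle has total Chern class $(1+H)^7/c(T_X)$, so the self-intersection formula gives $d^2=35d-7c-e$ (cf.\ \cite{Tonoli}).
Thus $e=49d-d^2-84k$.
If $N=6$, then
\[
 0\le e+4c=41d-d^2-252,
\]
which fails for $d\ge34$.
This proves (3).
In this case we also have $e=12-(d-24)(d-25)\le12$.
If $N=5$, then $\xi^6=0$ gives $e=32d-432$, whence $d\in\{8,9\}$ and $e<0$.
If $N=4$, then $X$ is a quintic and $e<0$.
So $\Delta\le6<173d/66$ and $\deg X^\vee\ge108$ whenever $N\le6$.

Now let $k\ge8$.
The two lemmas give
\begin{equation}\label{eq:two}
 \Delta\le h^{1,1}(X)\le10k-d-1,\qquad \Delta\le16d-37k+5,
\end{equation}
and we conclude from these as in \cite{Kan}.
Eliminating $d$ yields $17\Delta\le123k-11$.
Hence $\deg X^\vee\ge(162k+22)/17>77$, which proves (2).

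Finally, assume that $66\Delta\ge173d$.
Then \eqref{eq:two} gives $239d\le660k-66$ and $883d\ge2442k-330$.
In terms of the integer $u=4d-11k$, these inequalities read
\[
 1195u\le55(k-24)\le883u.
\]
The outer terms show that $u\le0$, while $k\ge8$ gives $883u\ge-880$.
So $u=0$, $k=24$ and $d=66$.
By \eqref{eq:two} we then have $173\le\Delta\le h^{1,1}(X)\le173$.
This proves the upper bound in (1), together with its equality statement.
\end{proof}


\end{document}
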